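\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}

\title[Primitive disks and doubly pointed tori]{Primitive disk complexes of lens spaces via doubly pointed tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Koda proved that the primitive disk complex of the genus two Heegaard splitting of $L(p,q)$, $1\le q\le p/2$, is contractible exactly when $p\equiv\pm1\pmod q$, and they determined its structure in every case. We give a short proof of these results. Connectivity and the local structure are read from a torus with two marked points, and disconnectivity from the vertical disks of a product.
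\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting presents a closed orientable $3$-manifold as the union of two handlebodies with a common boundary. Up to isotopy, a lens space has exactly one Heegaard surface of each positive genus \cite{Bo,BO}. Its genus two splitting $(V,W;\Sigma)$ is therefore stabilized: there are disks $E\subset V$ and $X\subset W$ whose boundaries cross exactly once. Such a disk $E$ is \emph{primitive}, and $X$ is a \emph{dual disk} of $E$. The \emph{primitive disk complex} $\mathcal P(V)$ has a vertex for each isotopy class of primitive disks in $V$, and a simplex for each set of classes with disjoint representatives.

This complex is a tool for studying the Goeritz group, the mapping class group of the splitting. Following work of Scharlemann \cite{Sc} and Akbas \cite{Ak}, Cho used disk surgery to prove its contractibility for $S^3$ \cite{C1} and for $L(p,1)$ \cite{C2}. Cho and Koda treated all lens spaces in \cite{CK1}. Their proof was published in \cite{CK2}, and it underlies the presentations of Goeritz groups in \cite{CK2,CK3}.

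Our purpose is to give a simpler proof of the two main results of \cite{CK1}, which are Theorems \ref{thm:contractible} and \ref{thm:structure} below. The first says that $\mathcal P(V)$ is contractible if and only if $p\equiv\pm1\pmod q$. The second describes the complex for each $L(p,q)$.

The proof in \cite{CK1,CK2} builds sequences of $p+1$ disks around a primitive disk $E$. It finds the primitive ones using theorems of Gordon and Osborne--Zieschang on primitive elements of free groups, and it locates the disks obtained from surgery by minimizing over dual disks and inducting along a sequence. Disconnectivity is proved by a further recursive construction, governed by a continued fraction. We replace these steps by two observations.
\begin{itemize}
\item Compressing $\Sigma$ along $E$ gives a Heegaard torus with two marked points. An outermost arc of any other primitive disk is already in standard position on this torus (Lemma \ref{lem:straight}). The surgery is then controlled by one integer, which a short count restricts to four values.
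\item The handlebody $V$ is the product of a once-punctured torus and an interval. Its vertical disks span a Farey tessellation, and their boundaries read words $x^ky^l$. When $p\not\equiv\pm1\pmod q$, an explicit edge with non-primitive ends separates two primitive vertices.
\end{itemize}
No results on free groups are needed. Besides standard facts about curves on surfaces, we quote only the classification of lens spaces and of their Heegaard splittings, and the tree structure of the disk complex of a genus two handlebody.

Several ingredients come from earlier work. Proving connectivity by surgery is Cho's strategy \cite{C1}, and the use of waves goes back to Whitehead \cite{Wh}. Lemma \ref{lem:criterion}(2) and its band sum induction are due to Cho and Koda \cite[Lemma 2.3]{CK1}, and a form of Lemma \ref{lem:criterion}(1) appears in \cite{CK3}. We prove both in full. The two cases excluded in Theorem \ref{thm:surgery} correspond to those in \cite[Theorem 5.1]{CK1}, and Farey fractions occur in \cite{CK1} as labels for the recursion. Our doubly pointed diagrams are those of Berge's simple knots \cite{Be,Ra}.

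\smallskip

We fix coprime integers $p,q$ with $1\le q\le p/2$, and the genus two splitting $(V,W;\Sigma)$ of $L=L(p,q)$. Define $q'$ by $1\le q'\le p/2$ and $qq'\equiv\pm1\pmod p$. By the classification of lens spaces \cite{Ro}, if $L\cong L(p,r)$ with $1\le r\le p/2$, then $r\in\{q,q'\}$. Disks are properly embedded and are identified with their isotopy classes. Unless we say otherwise, curves are pairwise in minimal position, that is, no two of them form a bigon. The edges and triangles of $\mathcal P(V)$ are also called \emph{primitive pairs} and \emph{primitive triples}.

\section{Primitive curves on a genus two handlebody}

Let $E$ be a non-separating disk in a genus two handlebody $H$. Cutting along $E$ gives a solid torus $H_E$ with two copies $E^\pm$ of $E$ on its boundary. We call these the \emph{scars}, and we shrink them to marked points when convenient. A curve on $\partial H$ that meets $\partial E$ is cut into arcs. Such an arc is \emph{returning} if both its ends lie on one scar. It then becomes a simple closed curve on the torus $\partial H_E$, and we call it a \emph{wave} if this curve is a meridian of $H_E$.

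\begin{lemma}\label{lem:wave}
Let $D\ne E$ be a non-separating disk in $H$. If $D$ is disjoint from $E$, then $\partial D$ is a meridian of $H_E$. Otherwise $\partial D$ has returning arcs at both scars, and all of them are waves.
\end{lemma}

\begin{proof}
Suppose that $D$ is disjoint from $E$ and $\partial D$ is not a meridian. Then $\partial D$ bounds a disk on $\partial H_E$ containing zero, one or two scars. So $D$ is inessential, parallel to $E$, or separating, a contradiction.

If $D$ meets $E$, an outermost subdisk of $D$ gives a returning arc that is null-homotopic in $H_E$. The scars carry equally many endpoints, so both have returning arcs. No returning arc bounds a disk on $\partial H_E$. Indeed, such a disk is not a bigon, so it contains the other scar, and a returning arc at that scar would cut off a bigon. Returning arcs at different scars are thus disjoint essential curves on the torus. Hence all returning arcs have the same slope, which is that of the meridian.
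\end{proof}

A curve $\ell\subset\partial H$ is \emph{primitive} if it crosses the boundary of some disk in $H$ exactly once.

\begin{lemma}\label{lem:unique}
A primitive curve $\ell$ is disjoint from a unique non-separating disk $Z$ in $H$. It is a longitude of $H_Z$, and every disk that meets $\ell$ once is disjoint from $Z$.
\end{lemma}

\begin{proof}
Let $X$ be any disk that meets $\ell$ once. The frontier of $\Nbd(X\cup\ell)$ is a disk that cuts $H$ into two solid tori, one of which has $\ell$ as a longitude. Let $Z$ be a meridian disk of the other. Then $Z$ misses $X\cup\ell$, and $\ell$ is a longitude of $H_Z$. By Lemma \ref{lem:wave}, the boundary of any other non-separating disk contains a meridian of $H_Z$, and so meets $\ell$.
\end{proof}

A \emph{meridian system} is a pair of disjoint disks $X,Y$ that cut $H$ into a ball. Once orientations are chosen, the successive crossings of a curve with $\partial X$ and $\partial Y$ spell a cyclic word in $x^{\pm1},y^{\pm1}$. We do not reduce this word.

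\begin{lemma}\label{lem:criterion}
Let $\ell\subset\partial H$ be a primitive curve.
\begin{enumerate}
\item For a non-separating disk $Y$, no returning arc of $\ell$ is a longitude of $H_Y$.
\item For a meridian system $X,Y$ and $n\ge0$, the word of $\ell$ does not contain both $xy^nx$ and $y^{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the disk given by Lemma \ref{lem:unique}.

(1) Suppose that $\ell$ has a returning arc at $Y^+$. Then $Z\ne Y$. By Lemma \ref{lem:wave}, either $\partial Z$ or a wave of $\partial Z$ at $Y^-$ is a meridian of $H_Y$ disjoint from that arc.

(2) Cut $\partial H$ along $\partial X\cup\partial Y$ to get a sphere $P$ with four holes $X^\pm,Y^\pm$. Choose the signs so that a positive letter enters the negative hole and emerges from the positive one.

Suppose that $x^2$ and $y^2$ both occur. Then arcs of $\ell\cap P$ join $X^+$ to $X^-$ and $Y^+$ to $Y^-$. A closed curve in $P$ that misses these arcs separates $\partial H$, so $Z$ meets $X\cup Y$. An outermost subdisk of $Z$ gives an essential arc in $P$ with both ends on one hole, say $X^+$. This arc misses $\ell$, so it does not separate $Y^+$ from $Y^-$. It therefore separates $X^-$ from both. Now every arc of $\partial Z\cap P$ that starts on $X^-$ ends on $X^+$. So $X^+$ carries more endpoints than $X^-$, which is absurd. This proves the case $n=0$.

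Suppose that both words occur for some $n\ge1$. The first two letters of $xy^nx$ give an arc $\gamma\subset\ell\cap P$ from $X^+$ to $Y^-$. The frontier in $P$ of $\Nbd(X^+\cup\gamma\cup Y^-)$ bounds a disk $Y^*$, and $X,Y^*$ is a meridian system. The curve $\partial Y^*$ misses $\gamma$ and the arcs of $\ell\cap P$ from $Y^+$ to $X^-$, and it crosses each arc from $Y^+$ to $Y^-$ once. So the two subwords become $xy^{n-1}x$ and $y^{n+1}$. Any bigon between $\partial Y^*$ and $\ell$ lies in $P$ and has both corners on one arc of $\ell\cap P$. Removing such bigons does not affect these subwords, and we conclude by induction.
\end{proof}

\section{The doubly pointed torus of a primitive disk}\label{sec:torus}

In Sections \ref{sec:torus}--\ref{sec:pairs} we fix a primitive disk $E\subset V$. By Lemma \ref{lem:unique} there is a unique non-separating disk $Y\subset W$ that misses $\partial E$, and $\partial E$ is a longitude of $W_Y$. Let $T=\partial V_E$, with the scars shrunk to points $e^+$ and $e^-$. This is a Heegaard torus of $L$, and $\partial Y$ is a meridian of the solid torus $W\cup\Nbd(E)$ on its other side. Cutting $T$ along $\partial Y$ gives an annulus $A$ with $e^\pm$ in its interior.

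\begin{lemma}\label{lem:dual}
Each arc in $A$ from $e^+$ to $e^-$ closes up across $\partial E$ to the boundary of a unique dual disk of $E$. Every dual disk arises in this way, and two arcs with disjoint interiors give disjoint disks.
\end{lemma}

\begin{proof}
The closings of an arc are curves on $\partial W_Y$ that meet the longitude $\partial E$ once. They differ by Dehn twists about $\partial E$, so exactly one of them bounds a meridian disk $X$ of $W_Y$. Every dual disk arises, because it misses $Y$ by Lemma \ref{lem:unique}. A second arc, disjoint from the interior of the first, has a closing that misses $\partial X$. This closing bounds a disk in the ball obtained by cutting $W$ along $X\cup Y$.
\end{proof}

Call a meridian $\omega\subset T$ of $V_E$ \emph{straight} if it meets $\partial Y$ in exactly $p$ points. It then consists of $p$ spanning arcs of $A$, its \emph{strands}, and these cut $A$ into $p$ rectangles. Number the strands by $\Z/p$ in cyclic order. As in any standard diagram of a lens space, crossing $\partial Y$ shifts the number by $\pm r$, where $1\le r\le p/2$ depends only on $E$, and $L\cong L(p,r)$. Define $s$ by
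\[
1\le s\le p/2,\qquad rs\equiv\pm1\pmod p .
\]
Then $\{r,s\}=\{q,q'\}$. If we start on strand $0$ and follow $\omega$ in a suitable direction, we reach strand $i$ after $is \bmod p$ crossings of $\partial Y$.

A \emph{straight disk} is a disk $D\subset V$ disjoint from $E$ whose boundary is a straight meridian. Fix orientations of $\partial E$ and $\partial Y$. Orient $D$ and a dual disk $X$ of $E$ so that $\partial D\cdot\partial Y=p$ and $\partial E\cdot\partial X=1$. The intersection numbers with $\partial X$ and $\partial Y$ are coordinates on $H_1(W)$, so
\begin{equation}\label{eq:index}
[\partial D]=j\,[\partial E]\quad\text{in }H_1(W;\Z/p),\qquad\text{where } j=\partial D\cdot\partial X .
\end{equation}
We call $j\in\Z/p$ the \emph{index} of $D$. In the diagram, $e^-$ lies $j$ rectangles beyond $e^+$, counted in a fixed direction around $A$.

\begin{lemma}\label{lem:sufficient}
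A straight disk $D$ of index $\pm1$ or $\pm r$ is primitive.
\end{lemma}

\begin{proof}
If the index is $\pm1$, the rectangles containing $e^+$ and $e^-$ are adjacent across a strand. Lemma \ref{lem:dual} then gives a disk in $W$ that meets $\partial D$ once.

If the index is $\pm r$, these rectangles are adjacent across $\partial Y$. So there is a curve $\delta\subset\Sigma$ that misses $\partial D$ and meets each of $\partial E$ and $\partial Y$ once. Let $F\subset\Sigma$ be the once-punctured torus $\Nbd(\partial E\cup\delta)$. The arc $F\cap\partial Y$ cuts $F$ into an annulus $F_0$ with core $\partial E$. This core is a longitude, so $W_Y=F_0\times[0,1]$ with $F_0=F_0\times\{0\}$, and we may take each scar of $Y$ to be an arc of $\partial F_0$ times $[0,1]$. Regluing gives $W=F\times[0,1]$. (This is the usual product disk argument \cite{Ga}.) Since $\partial D$ misses $F\times\{0\}$, it is isotopic to a non-separating curve in $F\times\{1\}$. Some proper arc crosses that curve once, and its product with $[0,1]$ is a dual disk of $D$.
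\end{proof}

For the rest of this section, let $D\ne E$ be a primitive disk. Put $\omega=\partial D$ if $D$ is disjoint from $E$, and otherwise let $\omega$ be a wave of $\partial D$ at $e^+$. In both cases $\omega$ is a meridian of $V_E$ that misses $e^-$.

\begin{lemma}\label{lem:straight}
The meridian $\omega$ is straight.
\end{lemma}

\begin{proof}
Otherwise some arc of $\omega$ in $A$ has both ends on one boundary circle. Counting endpoints gives such an arc at the other circle too. The two arcs cut off disjoint closed half-disks from $A$. Each half-disk contains a marked point, since $\partial D$ and $\partial Y$ form no bigon. So one of them contains $e^-$ but not $e^+$. Its frontier is an arc of $\partial D$ that returns to a scar of $Y$ and is parallel on $\partial W_Y$ to the longitude $\partial E$. This contradicts Lemma \ref{lem:criterion}(1) for the primitive curve $\partial D\subset\partial W$.
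\end{proof}

Choose a core circle of $A$ that passes through $e^+$ and $e^-$ and crosses each strand once. The marked points divide it into two arcs. Let $\alpha$ be one whose interior meets the fewest strands, and number the strands so that these are $1,\dots,j$, starting from $e^+$. Then $2j\le p$. If $\omega$ is a wave, then $e^+$ lies on strand $0$ and $2j<p$.

A nonempty subset of $\Z/p$ divides the circle $\mathbb R/p\Z$ into intervals, which we call its \emph{gaps}.

\begin{lemma}\label{lem:gaps}
Suppose that $j\ge2$.
\begin{enumerate}
\item If $\omega=\partial D$, the lengths of the gaps of $\{s,2s,\dots,js\}$ differ by at most one.
\item Suppose that $\omega$ is a wave. If $\{0,s,\dots,js\}$ has a gap of length $n$ with neither end at $0$, then all its gaps have length at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the dual disk given by $\alpha$. Measure time along $\omega$ by the number of crossings of $\partial Y$. Then $\omega$ crosses the interior of $\alpha$ at the times $s,2s,\dots,js\in\Z/p$, always in the same direction. With suitable orientations, it therefore reads
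\[
xy^{g_1}\cdots xy^{g_j}\quad\text{in case (1)},\qquad
y^{g_0}xy^{g_1}\cdots xy^{g_j}\quad\text{in case (2)},
\]
where the $g_i\ge1$ are the lengths of the gaps in order. In case (2) the gaps at $0$ give $g_0$ and $g_j$. Any bigon between $\partial X$ and $\partial D$ misses $\partial Y$, so removing it deletes two adjacent letters $x^{\pm1}x^{\mp1}$ from the word of $\partial D$. Each $x$ displayed above lies between two $y$'s and is unaffected. Now apply Lemma \ref{lem:criterion}(2).
\end{proof}

\section{Surgery on a primitive disk}

Suppose that the primitive disk $D$ meets $E$, and let $\omega$ be a wave of $\partial D$ at $e^+$. Pushing $\omega$ off $e^+$ to one side or the other gives the boundaries of two disks, the \emph{disks from surgery} on $E$ along $\omega$. Each boundary is isotopic to the union of $\omega$ and an arc of $\partial E$. So it misses $\partial E$ and meets $\partial D$ in fewer points than $\partial E$ does.

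\begin{theorem}\label{thm:surgery}
If $p\equiv\pm1\pmod q$, then at least one of the two disks from surgery is primitive.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:straight} both disks are straight. They cross $\alpha$ in $j$ and $j+1$ points, so these are their indices up to sign. By Lemma \ref{lem:sufficient} it suffices to show that $j\in\{0,1,r-1,r\}$. Let $S=\{0,s,\dots,js\}$.

Suppose that $j>r$. Since $rs\equiv\pm1$, the pairs $\{0,rs\}$ and $\{s,(r+1)s\}$ bound two gaps of $S$ of length one, and the second has no end at $0$. By Lemma \ref{lem:gaps}(2), all $j+1$ gaps have length at most two. Hence $p\le2(j+1)-2=2j$, a contradiction.

Suppose that $2\le j\le r-2$. Then $r,s\ge2$, and the hypothesis gives $rs=qq'=p\pm1$. Indeed, $q'=(p-1)/2$ if $q=2$, while for $q\ge3$ the integer $(p\pm1)/q$ is at most $p/2$ and so equals $q'$. Thus $0<s<\dots<js<p$. The gap from $s$ to $2s$ has length $s$, and the last gap has length
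\[
p-js\ \ge\ (p-rs)+2s\ \ge\ s+2 .
\]
The second inequality is clear for $s\ge3$, and for $s=2$ it holds because $r\le p/2$. This again contradicts Lemma \ref{lem:gaps}(2).
\end{proof}

\section{Primitive pairs and triples}\label{sec:pairs}

This section is needed only for Theorem \ref{thm:structure}. Put $J=\{\pm1,\pm r\}\subset\Z/p$.

\begin{theorem}\label{thm:pairs}
The disks $D$ that form a primitive pair with $E$ are exactly the straight disks with index in $J$, and each such index occurs infinitely often. The pair has a common dual disk if and only if the index is $\pm1$. In that case it has exactly one if $p\ge3$, and exactly two, which are disjoint, if $p=2$.
\end{theorem}

\begin{proof}
Let $\{D,E\}$ be a primitive pair. By Lemma \ref{lem:straight}, $D$ is straight, of index $\pm j$ with $0\le j\le p/2$. Since $D$ has a dual disk, \eqref{eq:index} shows that $j\ne0$. Suppose that $j\ge2$. By Lemma \ref{lem:gaps}(1), all gaps of $\{s,\dots,js\}$ have length $n$ or $n+1$, where $n$ is the least length. The same holds for the translate $\{0,s,\dots,(j-1)s\}$, and $n\ge2$ because $p\ge2j$. The gap of $\{s,\dots,(j-1)s\}$ that contains $0$ has length at least $2n>n+1$, so it must also contain $js$. Both $0$ and $js$ lie at distance $n$ or $n+1$ from its initial point. Hence $js\equiv\pm1$, that is, $j=r$. The converse is Lemma \ref{lem:sufficient}.

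Fix a dual disk $X$ of $E$ and an integer $k$. Ignoring the marked points, draw a straight meridian and an arc in the interior of $A$ that crosses it algebraically $k$ times. An isotopy of $A$ fixing the boundary carries this arc to the arc of $X$. We obtain a straight disk with $\partial D\cdot\partial X=k$. So every index occurs infinitely often.

By Lemma \ref{lem:dual}, the common dual disks come from the arcs in $A$ that join $e^+$ to $e^-$ and cross $\partial D$ once. Up to isotopy there is one such arc for each strand that has the rectangle of $e^+$ on one side and that of $e^-$ on the other. There is no such strand unless the index is $\pm1$. Then there is one if $p\ge3$, and there are two if $p=2$. In the last case the two arcs have disjoint interiors. Oriented from $e^+$ to $e^-$, they cross $\partial D$ with opposite signs. So their disks are disjoint and distinct.
\end{proof}

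\begin{theorem}\label{thm:triples}
A primitive pair $\{E,D\}$ of index $j$ lies in exactly $|J\cap\{j-1,j+1\}|$ primitive triples. The disk $E$ lies in a primitive triple if and only if $q=2$ or $p=2q+1$, and then it lies in infinitely many. Moreover, the following hold for every primitive triple.
\begin{enumerate}
\item If $p=3$, the common dual disks of its three pairs form a primitive triple in $W$.
\item If $p\ge5$, exactly one of its three pairs has a common dual disk.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a straight disk $D^*\ne D$ disjoint from $D$. Its boundary is a core of the annulus $T\setminus\partial D$ that runs once through each rectangle and separates $e^+$ from $e^-$. These points lie in different rectangles, as $j\ne0$. So there are exactly two such disks, according to which point lies on the left. An arc in $A$ that runs from $e^+$ to $e^-$ in the positive direction crosses $\partial D^*$ once in each intermediate rectangle, and in both or neither of the end rectangles. The two disks thus have indices $j+1$ and $j-1$. The first assertion now follows from Theorem \ref{thm:pairs}.

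The set $J$ contains two consecutive residues exactly when $r=2$ or $p=2r+1$. This is equivalent to $(p-1)/2\in\{q,q'\}$, and so to the condition that $q=2$ or $p=2q+1$. In that case each of the infinitely many pairs of index $r$ lies in a triple.

Since $E$ is arbitrary, it remains to consider a primitive triple $\{E,D,D^*\}$.

(1) We may assume that $D$ and $D^*$ have indices $1$ and $2$. Take a core of $A$ through $e^\pm$ that crosses each strand of $\partial D\cup\partial D^*$ once. One of its two arcs meets $\partial D$ once and $\partial D^*$ twice, and the other meets $\partial D$ twice and $\partial D^*$ once. These arcs give the common dual disks of $\{E,D\}$ and $\{E,D^*\}$. The disks are disjoint, and their algebraic intersection numbers with $\partial D$ distinguish them. The same argument applies at the other two vertices of the triple.

(2) Up to sign, the indices of $D$ and $D^*$ are either $1,2$, or $r,r+1$ with $p=2r+1$. By \eqref{eq:index}, the three boundaries represent, up to sign, the multiples $1,1,2$ or $1,r,r$ of $[\partial E]\in H_1(W;\Z/p)$. As $p\ge5$, exactly two of these classes agree up to sign. By Theorem \ref{thm:pairs} and \eqref{eq:index}, such agreement is the condition for a common dual disk.
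\end{proof}

\section{The non-separating disk complex}

Let $\mathcal D(V)$ be the complex defined like $\mathcal P(V)$, but using all non-separating disks. It is $2$-dimensional and contains $\mathcal P(V)$ as a full subcomplex. Let $\mathcal T$ be the incidence graph of its edges and triangles. We use the following facts about any genus two handlebody: \emph{the graph $\mathcal T$ is a tree, and the link of each vertex of $\mathcal D(V)$ is connected.} See \cite[Theorems 5.4 and 5.5]{Mc} and \cite[Section 4]{CM}.

The \emph{sides} of an edge $\epsilon$ of $\mathcal D(V)$ are the components of $\mathcal T\setminus\{\epsilon\}$. There is one for each triangle containing $\epsilon$. If a vertex $v$ is not an end of $\epsilon$, then the edges and triangles at $v$ all lie on one side, because the link of $v$ is connected. We say that $v$ lies on that side. The next lemma records two standard consequences.

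\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item An edge path between vertices on different sides of $\epsilon$ passes through an end of $\epsilon$.
\item Each component of a full subcomplex $\mathcal Q\subset\mathcal D(V)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjacent vertices outside $\epsilon$ lie on the same side, which gives (1). Any finite subcomplex lies in a complex $K$ that is built from one triangle by repeatedly attaching, along a single edge, a triangle with a new vertex. Delete the vertices of $\mathcal Q\cap K$ in the reverse order. At each step the link of the deleted vertex is empty or a simplex, so the step removes an isolated point or is a collapse. Thus the components of $\mathcal Q\cap K$ are contractible, and (2) follows by compactness.
\end{proof}

\section{The primitive disk complex of a lens space}

\begin{theorem}[Cho--Koda]\label{thm:contractible}
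Let $1\le q\le p/2$. The complex $\mathcal P(V)$ of $L(p,q)$ is contractible if $p\equiv\pm1\pmod q$, and otherwise it has infinitely many components.
\end{theorem}

\begin{proof}
Suppose that $p\equiv\pm1\pmod q$. By Theorem \ref{thm:surgery} and induction on $|\partial D\cap\partial E|$, any two primitive disks $D,E$ are joined by a path in $\mathcal P(V)$. So $\mathcal P(V)$ is contractible by Lemma \ref{lem:tree}(2).

For the other case we use a standard model of the splitting. Write $L=U_0\cup(T^2\times[0,1])\cup U_1$, where the solid tori $U_0$ and $U_1$ have meridian disks $X$ and $Y$ of slopes $1/0$ and $q/p$. Remove from $T^2$ a small open disk, away from both meridians, to get a once-punctured torus $F$. Let $V=F\times[0,1]$, and let $W$ be the closure of its complement. Then $X,Y$ is a meridian system of $W$. This splitting is the stabilization of the genus one splitting, with either $U_0$ or $U_1$ on the side of $W$. By \cite{Bo,BO} we may take it to be the given one.

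An essential arc in $F$ of slope $a/b$, multiplied by $[0,1]$, is a non-separating disk $D_{a/b}\subset V$. Different slopes give disks with non-homologous boundaries, and Farey neighbors give disjoint disks. So the Farey tessellation embeds in $\mathcal D(V)$, and its dual tree embeds in $\mathcal T$. With suitable orientations, $\partial D_{a/b}$ reads
\[
x^{|b|}\,y^{|ap-bq|}.
\]
If one exponent is $1$, then $D_{a/b}$ is primitive, with dual disk $X$ or $Y$. If both are at least $2$, it is not primitive, by Lemma \ref{lem:criterion}(2).

Now suppose that $p=mq+t$ with $2\le t\le q-2$. Then $m\ge2$ and
\[
\frac1{m+1}<\frac qp<\frac1m .
\]
The disks $D_{1/m}$ and $D_{1/(m+1)}$ read $x^my^t$ and $x^{m+1}y^{q-t}$, so neither is primitive. Let $a/b$ be any Farey neighbor of $q/p$. Both $D_{0/1}$ and $D_{a/b}$ are primitive. As Farey edges do not cross, $a/b$ lies between $1/(m+1)$ and $1/m$, whereas $0/1$ does not. So these two disks lie on different sides of the edge $\{D_{1/m},D_{1/(m+1)}\}$. By Lemma \ref{lem:tree}(1), they lie in different components of $\mathcal P(V)$.

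To get infinitely many components, let $\tau$ be the Dehn twist about the curve $\sigma=\partial\Nbd(\partial D_{0/1}\cup\partial X)$ on $\Sigma$. This curve bounds disks in both handlebodies, so $\tau$ acts on $\mathcal D(V)$ and preserves $\mathcal P(V)$. It fixes $D_{0/1}$ and $D_{1/0}$. The curve $\partial D_{1/1}$ crosses $\partial X$ once, and it misses $\partial D_{0/1}$ without being parallel to it. It therefore meets $\sigma$ essentially, and the disks $\tau^k(D_{1/1})$, $k\in\Z$, are distinct. Now $D_{a/b}$ and $D_{1/1}$ lie on the same side of the edge $\{D_{0/1},D_{1/0}\}$. So the disks $\tau^k(D_{a/b})$ lie on pairwise different sides of it. None of them is in the component of $D_{0/1}$, and $D_{1/0}$ is not primitive, since it reads $y^p$. By Lemma \ref{lem:tree}(1), they lie in pairwise different components.
\end{proof}

\begin{remark}
The congruence says that the two meridians of the genus one splitting are at distance at most three in the Farey graph. If $p=mq\pm1$, they are joined by the path $1/0,\,0/1,\,1/m,\,q/p$. Otherwise every path between them visits one of the slopes $1/m$, $1/(m+1)$ above, and neither slope is adjacent to either meridian.
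\end{remark}

Following \cite{CK1}, we say that an edge of $\mathcal P(V)$ has \emph{type} $k\in\{0,1,2\}$ if its ends have exactly $k$ common dual disks, and these are disjoint when $k=2$. A triangle has \emph{type} $1$ if exactly one of its edges has type $1$. It has \emph{type} $3$ if all three do and their common dual disks form a primitive triple in $W$.

\begin{theorem}[Cho--Koda]\label{thm:structure}
Let $1\le q\le p/2$.
\begin{enumerate}
\item Suppose that $q\ne2$ and $p\ne2q+1$. Then each component of $\mathcal P(V)$ is a tree whose vertices all have infinite valency. There is one component if $p\equiv\pm1\pmod q$, and a countable infinity of them otherwise.
\begin{enumerate}
\item For $p=2$, all edges have type $2$.
\item For $q=1$ and $p\ge4$, all edges have type $1$.
\item For $q\ne1$, all edges have type $0$ or $1$, and each vertex lies on infinitely many of each type.
\end{enumerate}
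\item Suppose that $q=2$ or $p=2q+1$. Then $\mathcal P(V)$ is contractible and $2$-dimensional, and each vertex lies in infinitely many triangles.
\begin{enumerate}
\item For $p=3$, all edges have type $1$, all triangles have type $3$, and each edge lies in exactly one triangle.
\item For $p=5$, all edges have type $0$ or $1$, and all triangles have type $1$. An edge of type $0$ lies in exactly two triangles, and an edge of type $1$ in exactly one.
\item For $p\ge7$, all edges have type $0$ or $1$, and all triangles have type $1$. An edge of type $0$ lies in exactly one triangle, and an edge of type $1$ in at most one.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:pairs} gives the valencies and the types of the edges, since $r=1$ exactly when $q=1$. Theorem \ref{thm:triples} gives the dimension, the infinitely many triangles at each vertex in (2), and their types. The statements about components then follow from Lemma \ref{lem:tree}(2) and Theorem \ref{thm:contractible}.

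It remains to count the triangles on an edge of index $j$ in (2), that is, the neighbors $j\pm1$ that lie in $J$. For $p=3$ we have $J=\{1,2\}$, and for $p=5$ we have $J=\{1,2,3,4\}$. These give the counts in (a) and (b). Let $p\ge7$. If $r=2$, every element of $J=\{\pm1,\pm2\}$ has exactly one neighbor in $J$. If $r=(p-1)/2$, the elements $\pm r$ have one each and the elements $\pm1$ have none. This gives (c).
\end{proof}

\end{document}
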